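\documentclass[conference,letterpaper]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\MyParagraph}[1]{\medskip \noindent {\bf #1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hel}{d_{\mathsf{H}}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A Tight Quantum Time-Memory Tradeoff for Multi-Key Switching in Symmetric Encryption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Security proofs for symmetric encryption replace a block cipher by a random permutation, and then the permutation by a random function. The streaming switching lemma shows that the second replacement is much safer against attackers with little memory. We prove a lemma of this kind for the first replacement, with many keys and quantum attackers. The attacker has $S$ qubits, makes $T$ adaptive superposition queries to an ideal cipher with $N$ keys, and makes $T$ accesses to users who hold independent keys. The order of the accesses is fixed in advance, but is otherwise arbitrary and may contain repetitions. We show that the advantage, measured by squared Hellinger distance, is $O(S T^2\log^2 T/N)$ for any number of users. Without a memory bound it can reach $T^3/N$. Our bound is tight up to logarithmic factors for $S\le T$, and it extends to parallel queries. In the same model, it gives the optimal tradeoff $T^2S=\widetilde\Omega(N)$ for multi-target key search and for claw finding.
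\end{abstract}

\section{Introduction}\label{Sec:Introduction}

A mode of encryption is usually analyzed through two substitutions. First, the block cipher under a secret key is replaced by a random permutation. Second, the permutation is replaced by a random function. Each substitution has a cost, and in both cases the standard attack that realizes this cost stores a large table. It is natural to ask how much of the cost remains when the attacker cannot store such a table.

For the second substitution this is well understood. Jaeger and Tessaro \cite{JT19} introduced the streaming switching lemma, and Dinur \cite{Dinur20} and Shahaf, Ordentlich and Segev \cite{SOS20} proved it unconditionally. Roughly, for $q$ blocks from a set of size $M$ and $S$ bits of memory, the birthday term $q^2/M$ drops to $qS/M$. These results treat the first substitution as an assumption.

\MyParagraph{Multi-key switching.} The first substitution becomes expensive when a cipher is deployed by many users \cite{Biham02,LMP17}. Suppose that $u$ users hold independent keys from $[N]$. A quantum attacker can record one known-plaintext sample from each user, and then run Grover's algorithm to find a key that explains any of the samples. With $T$ queries it succeeds with probability about $uT^2/N$. For $u=T$, this reduces security from $N^{1/2}$ to $N^{1/3}$. It is the claw-finding algorithm of Brassard, H{\o}yer and Tapp (BHT) \cite{BHT98}, and the hybrid method \cite{BBBV97} shows that it is optimal when memory is free.

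An attacker with $S$ qubits has room for at most about $S$ samples, so one would like to replace $u$ by $S$. The arguments behind the streaming switching lemma do not achieve this. They rely on the input being seen only once, whereas the cipher is public and can be queried repeatedly, adaptively and in superposition. An attacker may also keep hashes or parities of many samples, search for samples with special values, and return to users it has already seen.

\MyParagraph{Known bounds.} The multi-target attack of Chailloux, Naya-Plasencia and Schrottenloher \cite{CNS17} has $T\approx N^{3/7}$ and $S\approx N^{1/7}$. It lies on the same curve $T^2S\approx N$ as BHT with a smaller table. Banegas and Bernstein \cite{BB17} attack $p$ targets on $p$ small processors in about $\sqrt N/p$ rounds. To our knowledge, no matching lower bounds were known, even when each target is shown only once.

The question is a one-sided form of Aaronson's problem on query-space tradeoffs for collision finding \cite{Aaronson21}. Quantum tradeoffs are known for problems with long outputs \cite{KSW07,HM23}, and for two specially designed problems with short outputs \cite{HHL26,GJX26}. Hamoudi, Liu and Sinha \cite{HLS22} analyzed collision finding with both classical and quantum queries, but with unbounded memory. The closest result is due to Magniez and Zur \cite{MZ26}, with a simpler proof by Ding and Zhandry \cite{DZ26}. They obtain $T^2S=\Omega(N\log N)$ for collision finding by \emph{label-symmetric} algorithms, which treat oracle values as interchangeable. This assumption forces the compressed-oracle database to be essentially no larger than the memory. It excludes techniques such as distinguished values and hash chains, on which \cite{CNS17,BB17} rely.

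\MyParagraph{Our contributions.} We show that memory does replace the number of users. With $T$ accesses to the users and $T$ rounds of $p$ parallel queries, the advantage is $O(SpT^2\log^2T/N)$. We allow intermediate measurements and arbitrary computation on the oracle values, and we assume no symmetry. The only restriction is that the order in which users are accessed is fixed in advance. This covers one-pass streams, any number of passes in any orders, and superposition queries to each individual user.

In this model the attacks of \cite{BHT98,CNS17} are therefore optimal in queries up to logarithmic factors, as is that of \cite{BB17} for $p\le N^{1/4}$. In particular, a sequential attacker with polylogarithmic memory gains only a polylogarithmic factor from having many targets. We also derive a time-memory bound for counter mode that accounts for both substitutions.

We do not solve Aaronson's problem in general. Our proof does not apply when the next user is chosen adaptively or in superposition over all users, so our model is incomparable with that of \cite{MZ26}. The independence of the keys cannot be dropped: for related keys $k\oplus i$, the offline Simon algorithm \cite{BHNSS19} recovers $k$ with about $N^{1/3}$ accesses and queries and polylogarithmically many qubits.

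\section{Setup and Main Results}\label{Sec:Setup}

\MyParagraph{Notation.} We write $\log$ for the base-two logarithm. For an operator $A$, $\|A\|$ is its operator norm and $|A|^2=A^\dagger A$. The Hellinger distance between distributions is $\hel(P,Q)=\|\sqrt P-\sqrt Q\|_2$. Its square is jointly convex. Total variation distance satisfies $\mathsf{TV}\le\hel\le\sqrt{2\,\mathsf{TV}}$, and every event $\mathcal E$ satisfies
\begin{equation}\label{eq:event}
P(\mathcal E)\le 2Q(\mathcal E)+2\hel(P,Q)^2 .
\end{equation}
All implied constants are absolute.

\MyParagraph{Setup.} Let $\Sigma$ be a finite set. The public primitive is a table $g\in\Sigma^N$, and the $u$ users are described by $f\in\Sigma^u$. For an ideal cipher, $\Sigma$ is the set of permutations of the block space. For a random oracle, it is the range.

A \emph{round} on a finite-dimensional Hilbert space $\cH$ is a map $g\mapsto O(g)$ of the following form. There is an orthogonal decomposition $\cH=\bigoplus_J\cH_J$, over sets $J\subseteq[N]$ with $|J|\le p$, and $O(g)$ acts on $\cH_J$ as a unitary that depends only on $(g_j)_{j\in J}$. This includes $p$ parallel superposition queries to a cipher or its inverse. The parameter $p\ge1$ is fixed throughout.

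For integers $S,T\ge1$, an \emph{$(S,T,C)$-algorithm} $\cA$ has a memory of $S$ qubits, with classical bits counted as qubits. It starts in a fixed state, applies
\[
\Phi_0,\ O_1(g),\ \Phi_1,\ \ldots,\ O_T(g),\ \Phi_T ,
\]
and outputs the result of measuring its memory. Each $O_t$ is a round. Each $\Phi_t$ is a quantum channel on the memory that may depend arbitrarily on $(f_i)_{i\in A_t}$. The \emph{access sets} $A_t\subseteq[u]$ are fixed in advance and satisfy $\sum_t|A_t|\le C$. We discard users that are never accessed, so $u\le C$.

In both of the following experiments, $g$ is uniform and the keys $k_1,\dots,k_u\in[N]$ are uniform and independent.
\begin{itemize}
\item In the \emph{real} experiment, $f_i=g_{k_i}$ for all $i$.
\item In the \emph{ideal} experiment, $f$ is uniform and independent of $g$ and of the keys.
\end{itemize}
Let $P_\cA$ and $Q_\cA$ be the joint distributions of the keys and the output of $\cA$ in these two experiments, respectively. Set
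\[
\beta=S\cdot p\cdot T(T+C)\cdot\log^2(2T).
\]

\MyParagraph{Main results.} Our central bound is the following.

\medskip
\begin{theorem}\label{Thm:Main}
Every $(S,T,C)$-algorithm $\cA$ satisfies
\[
\hel(P_\cA,Q_\cA)^2=O\!\left(\frac{\beta+u^2}{N}\right).
\]
For $C\le T$ this is $O(SpT^2\log^2(2T)/N)$.
\end{theorem}
\medskip

The same bound holds for the success probability of the associated search problems.

\medskip
\begin{corollary}\label{Cor:Search}
Let $\cA$ be an $(S,T,C)$-algorithm.
\begin{enumerate}
\item In the real experiment, $\cA$ outputs the key of some user with probability $O((\beta+u^2)/N)$.
\item If $f\in[R]^u$ and $g\in[R]^L$ are uniform and independent, then $\cA$ outputs a pair $(i,j)$ with $f_i=g_j$ with probability $O(\beta/R)$, for every $L$.
\end{enumerate}
\end{corollary}
\medskip

For counter mode, let $\Sigma$ be the set of permutations of $[M]$, and fix $1\le q\le M/2$ distinct pairs $(i_t,c_t)\in[u]\times[M]$ of a user and a counter. The \emph{keystream} consists of the blocks $g_{k_{i_t}}(c_t)$ for $t=1,\ldots,q$.

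\medskip
\begin{corollary}\label{Cor:CTR}
Consider an algorithm with $S$ qubits that receives the keystream one block at a time, interleaved in a fixed pattern with $T$ rounds of queries to $g$. Replacing the keystream by independent uniform blocks changes its output distribution by
\[
O\!\left(\sqrt{\frac{\beta+u^2}{N}}+\sqrt{\frac{q(S+\log M)}{M}}\right)
\]
in total variation, where $\beta$ is evaluated at $C=q$.
\end{corollary}
\medskip

For $C=T$ and $S\le T$, Theorem~\ref{Thm:Main} cannot be improved by more than logarithmic factors.

\medskip
\begin{theorem}\label{Thm:Tight}
There is a constant $c$ such that the following holds for all large $N$ and $\Sigma=\{0,1\}^{\lceil3\log N\rceil}$. If $T\le\sqrt N$ and $S\ge cp\log N$, then some $(S,T,T)$-algorithm $\cA$ satisfies
\[
\hel(P_\cA,Q_\cA)^2=\Omega\!\left(\min\left\{1,\ \frac{pT^2}{N}\min\left\{\frac{S}{\log N},T\right\}\right\}\right).
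\]
\end{theorem}

\section{Proof of Theorem \ref{Thm:Main}}\label{Sec:Proof}

We view the real experiment as the ideal one with $g_{k_i}$ overwritten by $f_i$, and remove these overwrites one time interval at a time. The overwrite of user $i$ is removed on the maximal dyadic intervals during which $i$ is not accessed. When $C\le T$, an average interval of length $\Delta$ then handles only $O(\Delta)$ users. Inside the interval, the algorithm can know their values only through the memory with which it entered. We bound the effect of the overwrites simultaneously for \emph{all} states of that memory, by bounding the norm of a $2^S\times2^S$ random matrix. The factor $S$ in the theorem is the logarithm of this dimension.

The argument builds on the hybrid method of \cite{BBBV97}. Charging to the nodes of a binary tree over time is familiar from data-structure lower bounds \cite{PD06}. Operator norms were used to handle quantum advice in \cite{Liu23}, and matrix concentration was used to bound quantum adversaries in \cite{LMW24}.

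\subsection{A Dyadic Hybrid Argument}

Let $d=2^S$. A \emph{$\Delta$-round program} is a map
\[
U(g)=W_\Delta O_\Delta(g)\cdots W_1O_1(g)\,V,
\]
where $V:\mathbb C^d\to\cH$ is an isometry, the $W_t$ are unitaries on $\cH$, and the $O_t$ are rounds on $\cH$. Neither $V$ nor the $W_t$ depend on $g$. The dimension of $\cH$ is unrestricted.

Given $v\in\Sigma^m$ and $k\in[N]^m$, let $g^{(0)}=g$, and obtain $g^{(i)}$ from $g^{(i-1)}$ by setting entry $k_i$ to $v_i$. Define
\[
D_U(g,v)=\E_k\,\big|U(g^{(m)})-U(g)\big|^2
\]
and
\[
\gamma(\Delta,m)=\sup_U\ \E_{g,v}\,\|D_U(g,v)\| .
\]
Here $g,v,k$ are uniform and independent, and the supremum is over $\Delta$-round programs.

Fix an $(S,T,C)$-algorithm. By adding idle rounds, which at most doubles $T$, we assume that $T$ is a power of two. We implement each $\Phi_t$ by a unitary on the memory and a fresh environment register, so that the global state is pure once the tables are fixed.

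Consider the binary tree of the $2T-1$ dyadic subintervals of $[T]$. User $i$ is \emph{accessed inside} $I=\{a,\dots,b\}$ if $i\in A_t$ for some $a\le t<b$. Let $B_I$ be the set of users that are accessed inside the parent of $I$ but not inside $I$. For the root, let $B_I$ be the set of users not accessed inside it.

No user is accessed inside a singleton. Hence, for each user $i$, \emph{the intervals $I$ with $i\in B_I$ partition $[T]$}: they are the maximal dyadic intervals inside which $i$ is not accessed. Each access lies inside at most one interval of a given length, and each interval has at most two children. Together with $u\le C$ for the root, this gives, for every $\Delta$,
\begin{equation}\label{eq:level}
\sum_{I:\,|I|=\Delta}|B_I|\le 2C .
\end{equation}

List the intervals as $I_1,\dots,I_{2T-1}$ in nondecreasing order of their left endpoints. Draw $f$, $g$ and the keys $k$ uniformly and independently. For a table $h$ and a set $B$ of users, let $h[B]$ be the result of setting $h_{k_i}:=f_i$ for all $i\in B$, in increasing order of $i$. For $0\le r\le 2T-1$, \emph{hybrid $r$} answers round $t$ using the table
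\[
g[B_{I_{s_1}}][B_{I_{s_2}}]\cdots,
\]
where $s_1<s_2<\cdots$ are the indices $s>r$ with $t\in I_s$. Let $\psi_r=\psi_r(f,g,k)$ be the final global state. Hybrid $2T-1$ is the ideal experiment. In hybrid $0$, the overwrite of every user is applied in every round.

\medskip
\begin{lemma}\label{Lem:Hybrid}
It holds that
\[
\big(\E\|\psi_0-\psi_{2T-1}\|^2\big)^{1/2}\le\sum_I\sqrt{\gamma(|I|,|B_I|)} .
\]
\end{lemma}

\begin{proof}
Fix $r\ge1$, and write $I=I_r=\{a,\dots,b\}$ and $B=B_I$. By the triangle inequality, it suffices to show that
\[
\E\|\psi_{r-1}-\psi_r\|^2\le\gamma(|I|,|B|).
\]
The two hybrids differ only in the rounds of $I$. Every interval $I_s$ with $s\ge r$ starts at $a$ or later, so neither hybrid overwrites anything before round $a$. The common state $\xi$ just before round $a$ thus depends on $f$ and $g$, but not on the keys.

Condition on $(f_i,k_i)$ for all $i\notin B$. If $s>r$ and $I_s$ meets $I$, then $B_{I_s}$ is disjoint from $B$ by the partition property. So all the overwrites that hybrid $r$ applies during $I$ are now fixed. The channels $\Phi_a,\dots,\Phi_{b-1}$ are also fixed, because no user of $B$ is accessed inside $I$. A round in which some entries are replaced by constants is still a round. Therefore rounds $a$ through $b$ form an $|I|$-round program $U$ that does not depend on $(f_i,k_i)_{i\in B}$. Hybrid $r$ applies $U(g)$ to the memory part of $\xi$, and hybrid $r-1$ applies $U(g[B])$.

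After round $b$ the two hybrids apply the same isometry, which preserves the distance between their states. Since $\xi$ does not depend on the keys $k_B=(k_i)_{i\in B}$,
\begin{align*}
\E_{k_B}\|\psi_{r-1}-\psi_r\|^2&=\big\langle\xi,(D_U(g,f_B)\otimes\mathbb I)\,\xi\big\rangle\\
&\le\|D_U(g,f_B)\| .
\end{align*}
Averaging over $g$ and $f_B=(f_i)_{i\in B}$, and then over the conditioning, completes the proof.
\end{proof}

\subsection{A Matrix-Martingale Argument}

For $h\in\Sigma^N$ and $v\in\Sigma$, let $h^{j\to v}$ be $h$ with entry $j$ set to $v$. For an operator-valued function $U$, put
\[
\delta_jU=U(h^{j\to v})-U(h),\qquad \partial U=\sum_{j=1}^N\delta_jU .
\]
Both are functions of $(h,v)$. We need three properties of $\partial U$, which are proved in Section~\ref{Sec:Prop}.

\medskip
\begin{lemma}\label{Lem:Prop}
Let $U$ and $U'$ be $\Delta$-round programs on the same space, and let $X(h,v)=U'(h)^\dagger\,\partial U(h,v)$. For uniform and independent $h$ and $v$,
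\begin{align}
\|X\|&\le 6p\Delta^2\quad\text{always},\label{eq:sup}\\
\E_h\big\|\E_vX\big\|&=O(Sp\Delta),\label{eq:mean}\\
\E_h\big\|\E_v(X^\dagger X+XX^\dagger)\big\|&=O(Sp^2\Delta^3).\label{eq:var}
\end{align}
\end{lemma}
\medskip

Thus a single value can have an effect of order $\Delta^2$, as in Grover's algorithm, but a typical value has a much smaller one. The next lemma is the core of the proof.

\medskip
\begin{lemma}\label{Lem:Main}
For all $\Delta\ge1$ and $m\ge0$,
\[
\gamma(\Delta,m)=O\!\left(\frac{Sp\Delta(\Delta+m)}{N}\right).
\]
\end{lemma}

\begin{proof}
Fix a program $U$. Let $F_i=\E_k\,U(g)^\dagger U(g^{(i)})$, which is a $d\times d$ matrix determined by $g,v_1,\dots,v_i$. Since the values of $U$ are isometries, $F_0=\mathbb I$ and $D_U=2\mathbb I-F_m-F_m^\dagger$. Averaging over $k_i$ gives
\[
Y_i:=F_i-F_{i-1}=\frac1N\,\E_{k_1,\dots,k_{i-1}}\,U(g)^\dagger\,\partial U(g^{(i-1)},v_i).
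\]
Hence $D_U=\sum_{i=1}^mZ_i$, where $Z_i=-(Y_i+Y_i^\dagger)$.

To estimate $Z_i$, fix $k_1,\dots,k_{i-1}$ and the entries of $g$ at these positions. The table $h=g^{(i-1)}$ is then uniform in $\Sigma^N$, over the choice of $v_1,\dots,v_{i-1}$ and the other entries of $g$. Moreover, $U(g)=U'(h)$, where $U'$ is the program that uses the fixed entries in place of those of $h$ at these positions. So the matrix averaged in $Y_i$ has the form $X(h,v_i)$ of Lemma~\ref{Lem:Prop}.

We now undo the fixing, using convexity of the norm, the operator inequality $|\E A|^2\preceq\E|A|^2$, and
\[
(Y+Y^\dagger)^2\preceq2(Y^\dagger Y+YY^\dagger).
\]
This gives $\|Z_i\|\le12p\Delta^2/N$, together with
\begin{align}
\E\big\|\E_{v_i}Z_i\big\|&=O(Sp\Delta/N),\label{eq:Zmean}\\
\E\big\|\E_{v_i}Z_i^2\big\|&=O(Sp^2\Delta^3/N^2).\label{eq:Zvar}
\end{align}

The rest follows the proof of the matrix Freedman inequality \cite{Tropp11}. It uses this consequence of Lieb's concavity theorem, also found in \cite{Tropp11}: for a fixed Hermitian matrix $H$ and a random Hermitian matrix $A$,
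\begin{equation}\label{eq:lieb}
\E\tr\exp(H+A)\le\tr\exp\big(H+\ln\E e^A\big).
\end{equation}
Define
\[
\bar Z_i=Z_i-\E_{v_i}Z_i,\quad \Gamma_i=\E_{v_i}\bar Z_i^2,\quad \lambda=\frac{N}{24p\Delta^2}.
\]
Then $\|\lambda\bar Z_i\|\le1$ and $0\preceq\Gamma_i\preceq\E_{v_i}Z_i^2$. Since $e^x\le1+x+x^2$ on $[-1,1]$ and the logarithm is operator monotone,
\[
\ln\E_{v_i}e^{\lambda\bar Z_i}\preceq\ln(\mathbb I+\lambda^2\Gamma_i)\preceq\lambda^2\Gamma_i .
\]
The matrix $\Gamma_i$ is determined by $g,v_1,\dots,v_{i-1}$. Applying \eqref{eq:lieb} to $v_m,v_{m-1},\dots,v_1$ in turn, and using the monotonicity of $\tr\exp$, we obtain
\[
\E\tr\exp\Big(\lambda\sum_i\bar Z_i-\lambda^2\sum_i\Gamma_i\Big)\le d .
\]
By Jensen's inequality, the largest eigenvalue of the matrix in the exponent has expectation at most $\ln d$. As $D_U\succeq0$, its norm equals its largest eigenvalue, and so
\[
\E\|D_U\|\le\frac{\ln d}{\lambda}+\lambda\sum_i\E\|\Gamma_i\|+\sum_i\E\big\|\E_{v_i}Z_i\big\| .
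\]
The first term is $O(Sp\Delta^2/N)$. By \eqref{eq:Zvar} and \eqref{eq:Zmean}, each of the other two is $O(Sp\Delta m/N)$.
\end{proof}

\subsection{Application to Our Setup}

By Cauchy--Schwarz and \eqref{eq:level}, each level of the tree satisfies
\[
\sum_{I:\,|I|=\Delta}\sqrt{|I|\,(|I|+|B_I|)}\le\sqrt{T(T+2C)} .
\]
There are $\log(2T)$ levels, so Lemmas~\ref{Lem:Hybrid} and~\ref{Lem:Main} give $\E\|\psi_0-\psi_{2T-1}\|^2=O(\beta/N)$.

Let $P'_\cA$ be the joint distribution of the keys and the output in hybrid $0$. Measuring two unit vectors gives distributions whose Hellinger distance is at most the Euclidean distance between the vectors. By joint convexity,
\begin{equation}\label{eq:overwritten}
\hel(P'_\cA,Q_\cA)^2=O(\beta/N).
\end{equation}

If the keys are distinct, the order of the overwrites is immaterial, and hybrid $0$ uses the same table $g'$ in all rounds. Given such keys, $g'$ is uniform and $f_i=g'_{k_i}$, exactly as in the real experiment. Two keys coincide with probability at most $u^2/(2N)$, so $\hel(P_\cA,P'_\cA)^2\le u^2/N$. Theorem~\ref{Thm:Main} now follows from the triangle inequality.

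\section{Proofs of Corollaries \ref{Cor:Search} and \ref{Cor:CTR}}\label{Sec:Cor}

\begin{proof}[Proof of Corollary \ref{Cor:Search}]
In the ideal experiment the output is independent of the keys, so it equals one of them with probability at most $u/N$. The first claim follows from \eqref{eq:event} and Theorem~\ref{Thm:Main}.

For the second claim, define
\[
a=\sum_{i,j}\Pr\big[\cA\text{ outputs }(i,j)\text{ on }(f,g^{j\to f_i})\big].
\]
Conditioned on $f_i=g_j$, an event of probability $1/R$, the input is distributed as $(f,g^{j\to f_i})$. Hence the success probability is $a/R$.

Pad $g$ to length $N\ge L$ with entries that $\cA$ never queries, and let $\mathcal E$ be the event that the output $(i,j)$ satisfies $k_i=j$. Then $Q_\cA(\mathcal E)\le1/N$. By considering only the outcomes in which exactly one key lies in $[L]$, we get
\[
P'_\cA(\mathcal E)\ge\frac aN\Big(1-\frac LN\Big)^{u-1}.
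\]
Now \eqref{eq:event} and \eqref{eq:overwritten} give $a(1-L/N)^{u-1}=O(\beta)$. Since $\beta$ does not depend on $N$, letting $N\to\infty$ shows that $a=O(\beta)$.
\end{proof}

\medskip
\begin{proof}[Proof of Corollary \ref{Cor:CTR}]
Theorem~\ref{Thm:Main} lets us replace the permutations $g_{k_i}$ by independent permutations $f_i$, at the cost of the first term. For the second term we fix $g$ and adapt the argument of \cite{SOS20} to quantum memory. Entropies are measured in nats.

Let $\rho$ and $\sigma$ be the states of the memory $\mathsf M$ just before a block $\mathsf X$ arrives, in the experiments with permutations and with uniform blocks, respectively. The block is uniform in both experiments, and it is independent of the memory in the second. By the chain rule and data processing, reading it increases the relative entropy $D(\rho\|\sigma)$ by at most $I(\mathsf X;\mathsf M)$, computed in the first experiment. Rounds of queries do not increase it.

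Suppose that the current user has already produced $n<q$ blocks. Let $\mathsf E_x$ indicate that $x$ is one of them, and let $\rho_x$ be the state of the memory given $\mathsf E_x=0$. Given the past, $\mathsf X$ is uniform on the unused blocks. So $\rho_x$ is also the state given $\mathsf X=x$, and
\[
I(\mathsf X;\mathsf M)=\frac1M\sum_xD(\rho_x\|\rho)\le\frac1{M-n}\sum_xI(\mathsf E_x;\mathsf M).
\]
Write $\mathsf E=(\mathsf E_x)_{x\in[M]}$, and let $h_2$ be the binary entropy function. Subadditivity of conditional entropy gives
\begin{align*}
\sum_xI(\mathsf E_x;\mathsf M)&\le I(\mathsf E;\mathsf M)+Mh_2(n/M)-\ln\binom Mn\\
&\le S\ln2+\ln(M+1).
\end{align*}
Summing over the $q\le M/2$ blocks and applying Pinsker's inequality yields the second term.
\end{proof}

\section{Proof of Theorem \ref{Thm:Tight}}\label{Sec:Tight}

We run BHT \cite{BHT98} on $p$ processors. Let $\ell=\lceil3\log N\rceil$ and $u=\min\{T,\lfloor S/(2\ell)\rfloor\}$. The algorithm stores $f_1,\dots,f_u$, and calls $j$ \emph{marked} if $g_j$ is one of the stored values. It runs $p$ independent Grover searches for a marked index, each with a number of iterations drawn uniformly from $\{0,\dots,T-1\}$. In the last round it checks the $p$ candidates, and it accepts if one of them is marked. Each search uses $O(\log N)$ qubits, so the memory suffices when $c$ is large enough.

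If at least $u$ indices are marked, each search succeeds with probability $\Omega(\min\{1,uT^2/N\})$ \cite{BBHT98}. In the real experiment the keys are marked, and they are distinct with probability at least $1/2$ because $u\le\sqrt N$. The acceptance probability is therefore
\[
\pi=\Omega(\min\{1,puT^2/N\}),
\]
and in particular $\pi=\Omega(1/N)$. In the ideal experiment a marked index exists with probability at most $uN/2^\ell\le N^{-3/2}$. Thus \eqref{eq:event} gives $\hel(P_\cA,Q_\cA)^2=\Omega(\pi)$ for large $N$, as claimed.

\section{Proofs for the Properties of $\partial U$}\label{Sec:Prop}

This section proves Lemma~\ref{Lem:Prop}. For a $\Delta$-round program $U$, define
\[
G_U(h,v)=\sum_{j=1}^N|\delta_jU|^2 .
\]
Let $U_t$ be the $(t-1)$-round program that stops just before round $t$. Let $\Pi_{t,j}$ project onto the sum of those spaces $\cH_J$ of round $t$ for which $j\in J$. Then $\sum_j\Pi_{t,j}\preceq p\mathbb I$. Also, $\delta_jO_t=\Pi_{t,j}(\delta_jO_t)\Pi_{t,j}$, and this operator has norm at most $2$.

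\MyParagraph{Worst-case bounds.} Fix a unit vector $\xi\in\mathbb C^d$. Switching the rounds from $h$ to $h^{j\to v}$ one at a time, starting with the last, gives
\[
\|(\delta_jU)\xi\|\le2\sum_t\|\Pi_{t,j}U_t(h)\xi\| .
\]
Squaring, applying Cauchy--Schwarz and summing over $j$, we get
\begin{equation}\label{eq:G}
G_U\preceq4p\Delta^2\,\mathbb I .
\end{equation}

Switching in the opposite order gives
\[
(\partial U)\xi=\sum_tK_t\sum_j\chi_{t,j},\qquad \chi_{t,j}=(\delta_jO_t)\,U_t(h^{j\to v})\,\xi ,
\]
where $K_t$ is the unitary that $U(h)$ applies after round $t$. Note that $K_t$ does not depend on $j$. For each $t$, at most $p$ of the vectors $\chi_{t,j}$ have a nonzero component in any one space $\cH_J$. Therefore
\begin{align*}
\Big\|\sum_j\chi_{t,j}\Big\|^2&\le4p\sum_j\|\Pi_{t,j}U_t(h^{j\to v})\xi\|^2\\
&\le8p\big(p+\langle\xi,G_{U_t}\xi\rangle\big),
\end{align*}
where the last step writes $U_t(h^{j\to v})=U_t(h)+\delta_jU_t$. It follows that
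\begin{equation}\label{eq:partial}
|\partial U|^2\preceq8p\Delta\sum_{t=1}^\Delta\big(p\mathbb I+G_{U_t}\big).
\end{equation}
By \eqref{eq:G}, each summand is at most $p(1+4(\Delta-1)^2)\mathbb I\preceq4p\Delta^2\mathbb I$. Hence $\|\partial U\|^2\le32p^2\Delta^4$, which proves \eqref{eq:sup}.

\MyParagraph{The mean.} We claim that
\begin{equation}\label{eq:lap}
\E_h\big\|\E_v\partial U\big\|=O(Sp\Delta),
\end{equation}
which implies \eqref{eq:mean}. The proof combines the noise operator with Markov's inequality for polynomials. For other uses of noise operators and of polynomial inequalities in quantum time-space tradeoffs, see \cite{BHK26} and \cite{KSW07}, respectively.

Put $n=p\Delta$. The function $U$ is a sum of functions that each depend on at most $n$ entries of $h$. Its Efron--Stein decomposition by degree \cite[Ch.~8]{OD14} is therefore $U=\sum_{\ell=0}^nU^{=\ell}$. The parts are orthogonal in $L^2$ with respect to the Hilbert--Schmidt norm, and their squared norms sum to $d$.

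Resample each entry of $h$ independently with probability $\theta$. The expected value of $U$ at the resulting table is
\[
\sum_\ell(1-\theta)^\ell\,U^{=\ell}(h)=\sum_{r=0}^n(-\theta)^r\Lambda_r(h),
\]
where $\Lambda_r=\sum_\ell\binom\ell rU^{=\ell}$. For $\theta\in[0,1]$ this is an average of isometries, so its norm is at most $1$. Differentiating at $\theta=0$ gives $\Lambda_1=-\E_v\partial U$. By orthogonality, for $r\ge1$,
\[
\E_h\|\Lambda_r\|\le\binom nr\sqrt d\le\Big(\frac{en}r\Big)^r\sqrt d .
\]

Markov's inequality states that a real polynomial of degree at most $s$, bounded in absolute value by $b$ on $[0,\theta_0]$, has derivative at most $2s^2b/\theta_0$ in absolute value at $0$. It extends to operator-valued polynomials by taking real parts of matrix elements between unit vectors. If $n\le S$, it gives $\|\Lambda_1\|\le2n^2\le2Sn$ directly.

Otherwise, set $\theta_0=S/(2en)<1$ and
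\[
\eta(h)=\sum_{r>S}\theta_0^r\|\Lambda_r(h)\| .
\]
Then $\E_h\eta\le\sqrt d\sum_{r>S}2^{-r}\le1$. The polynomial $\sum_{r\le S}(-\theta)^r\Lambda_r(h)$ has norm at most $1+\eta(h)$ on $[0,\theta_0]$. Thus
\[
\|\Lambda_1(h)\|\le4eSn\,(1+\eta(h)),
\]
and averaging over $h$ proves \eqref{eq:lap}.

\MyParagraph{The variance.} Both $U(h)$ and $U(h)+\delta_jU$ are isometries, so
\[
G_U=-U^\dagger\partial U-(\partial U)^\dagger U .
\]
By \eqref{eq:lap}, $\E_h\|\E_vG_U\|=O(Sp\Delta)$. Applying this to each $U_t$ in \eqref{eq:partial} gives
\begin{equation}\label{eq:col}
\E_h\big\|\E_v|\partial U|^2\big\|=O(Sp^2\Delta^3).
\end{equation}
Since $X^\dagger X\preceq|\partial U|^2$, this handles the first term of \eqref{eq:var}.

For the second term, the product rule for $\delta_j$ yields
\[
X^\dagger=\partial(U^\dagger U')-U^\dagger\partial U'-\sum_j(\delta_jU)^\dagger\delta_jU' .
\]
Write $U=\widetilde UV$, where $\widetilde U=W_\Delta O_\Delta\cdots W_1O_1$ is unitary. The adjoint of a round is a round, so $U''=\widetilde U^\dagger U'$ is a $2\Delta$-round program. Moreover, $\partial(U^\dagger U')=V^\dagger\partial U''$. By Cauchy--Schwarz and \eqref{eq:G}, every $\xi$ satisfies
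\begin{align*}
\Big\|\sum_j(\delta_jU)^\dagger(\delta_jU')\xi\Big\|^2&\le\|G_U\|\,\langle\xi,G_{U'}\xi\rangle\\
&\le4p\Delta^2\,\langle\xi,G_{U'}\xi\rangle .
\end{align*}
Consequently,
\[
XX^\dagger\preceq3\big(|\partial U''|^2+|\partial U'|^2+4p\Delta^2G_{U'}\big).
\]
Apply \eqref{eq:col} to $U''$ and to $U'$, and use $\E_h\|\E_vG_{U'}\|=O(Sp\Delta)$. This gives $\E_h\|\E_vXX^\dagger\|=O(Sp^2\Delta^3)$, which proves \eqref{eq:var} and hence Lemma~\ref{Lem:Prop}.

\end{document}
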